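# Rationality of unipotent representations by a divisibility argument

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix a finite field $F_q$ of characteristic $p$ and a connected adjoint simple group $G$ which is defined and split over $F_q$. Write $F$ for its Frobenius map, $W$ for its Weyl group and $l$ for the length function on $W$. To $w\in W$, Deligne and Lusztig [DL] attach a virtual character $R_w$ of $G^F$, using the trivial character of a torus of type $w$. The irreducible complex representations $\rho$ of $G^F$ whose character $\chi_\rho$ is a constituent of some $R_w$ are the *unipotent* ones; their isomorphism classes form a set $\mathcal U$. This note gives a short proof of the following theorem of Lusztig [L3, 0.2].

**Theorem 0.2.** *If $\rho\in\mathcal U$ and $\chi_\rho$ has values in $\mathbf Q$, then $\rho$ can be realized by a $\mathbf Q[G^F]$-module.*

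**0.3.** The first method of [L3], which extends the treatment of Coxeter elements in [L1], finds for each $\rho$ an intersection cohomology space containing $\rho$ exactly once. That space is located by inspecting explicit decompositions of the virtual characters attached to elements of Kazhdan–Lusztig cells. These are tabulated in [L2] for exceptional groups and worked out in [L2, Ch. 9] for classical groups. The second method of [L3] applies only to cuspidal $\rho$; it finds an $R_w$ containing $\rho$ once, by computing characters of $W$ type by type. Unitary groups were treated by Ohmori [Oh], and irrational characters by Geck [G1], [G2]. Eteve's recent study of splitting fields for generic unipotent representations [E] uses [L1] and [L3] as input.

Here we do not search for a space containing $\rho$ once. We show instead that the multiplicities of $\rho$ in the ordinary cohomology of certain smooth projective varieties have greatest common divisor $1$. Up to sign, these multiplicities are the coefficients of the values of a trace function on the Hecke algebra. A common divisor must divide the central element dual to this trace, hence also its eigenvalues, and one eigenvalue has lowest coefficient $\pm1$. For all classical groups the last verification takes one line. Two families, in types $F_4$ and $E_8$, need a supplement, which uses one induced representation of $W$ for each.

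No intersection cohomology, cells or reduction to the cuspidal case enter the argument. Like the proofs in [L3], it relies on the classification of unipotent representations. The results we quote are stated in Sec. 1; none of them concerns Schur indices. The new step is Sec. 2. The use of lowest coefficients there is in the spirit of [L2, Ch. 5] and [R]. In Sec. 3 we pass from multiplicities to rationality by the Hard Lefschetz theorem and the Hasse principle. That idea is Lusztig's [L3, 1.3], and the use of an odd multiplicity at the real place comes from [Oh].

## 1. Recollections

**1.1.** Let $A=\mathbf Z[v,v^{-1}]$ and $u=v^2$. Let $\mathcal H$ be the Hecke algebra of $W$ over $A$, with standard basis $(T_w)$ and $(T_s+1)(T_s-u)=0$ for simple reflections $s$. Over an algebraic closure of $\mathbf Q(v)$, its simple modules $E_v$ are indexed by $E\in\operatorname{Irr}W$. The character $\chi_E$ of $E_v$ maps $\mathcal H$ into $A$ and becomes the character of $E$ at $v=1$. The Schur relations say that

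$$\sum_{w\in W}\chi_E(T_w)\,u^{-l(w)}T_{w^{-1}}\tag{a}$$

acts on $E'_v$ as $0$ if $E'\ne E$, and on $E_v$ as a scalar

$$c_E=f_E\,u^{-a_E}+\text{higher powers of }u\ \in A,$$

where $f_E$ is a positive integer. See [GP, 7.2, 8.1, 9.3].

**1.2.** Put $R_E=|W|^{-1}\sum_w\operatorname{tr}(w,E)R_w$, and write $\langle\rho,R_E\rangle\in\mathbf Q$ for its inner product with $\chi_\rho$. We recall the classification from [L2, Ch. 4], especially 4.14, 4.23 and 4.26.

The set $\operatorname{Irr}W$ is partitioned into families, and each family $\mathcal F$ has an associated finite group $\Gamma$. Let $M(\Gamma)$ be the set of conjugacy classes of pairs $(x,\sigma)$, where $x\in\Gamma$ and $\sigma$ is an irreducible character of the centralizer $Z(x)$. The members $E_{y,\tau}$ of $\mathcal F$ are labelled by a subset of $M(\Gamma)$ containing $(1,1)$. The set $\mathcal U$ is a disjoint union of sets $\{\rho_{x,\sigma}\mid (x,\sigma)\in M(\Gamma)\}$, one for each family.

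For $\rho=\rho_{x,\sigma}$ attached to $\mathcal F$, we have $\langle\rho,R_E\rangle=0$ if $E\notin\mathcal F$. For $E=E_{y,\tau}\in\mathcal F$ we have

$$\langle\rho,R_E\rangle=\frac{\Delta_\rho}{|Z(x)||Z(y)|}\sum_{g\in\Gamma,\ gyg^{-1}\in Z(x)}\sigma(gyg^{-1})\,\overline{\tau(g^{-1}xg)},\qquad f_E=\frac{|Z(y)|}{\tau(1)},\tag{a}$$

where $\Delta_\rho=\pm1$. The integer $a_E$ is constant on $\mathcal F$.

The group $\Gamma$ is abelian, as it always is in types $A,B,C,D$, or is one of $S_3,S_4,S_5$. When $\Gamma=S_3$, the labels $(1,r)$, $(g_2,1)$, $(g_3,1)$ occur in $\mathcal F$. Here $g_i$ is an $i$-cycle and $r$ is the irreducible character of degree $2$.

**1.3.** There is one family with $\Gamma=S_4$, in type $F_4$, and one with $\Gamma=S_5$, in type $E_8$. In both, all labels $(y,1)$ occur. Moreover, for a suitable standard parabolic subgroup $W_J$, of type $A_2\times A_1$ and $A_4\times A_3$ respectively,

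(a) *the part of $\operatorname{ind}_{W_J}^W(\operatorname{sgn})$ lying in $\mathcal F$ is $\bigoplus_yE_{y,1}$, where $y$ runs over the conjugacy classes of $\Gamma$.*

The summands have dimensions $12,16,9,6,4$ in type $F_4$, and $4480,7168,4200,3150,1344,420,2016$ in type $E_8$. This statement about Weyl groups follows from the induction tables [A] and the labels in [L2, Ch. 4]; see also [BV, §5].

**1.4.** If $E$ lies in a family with $|\mathcal F|\ne2$, then all $\chi_E(T_w)$ lie in $\mathbf Z[u]$. Families with two members occur only in types $E_7$ and $E_8$. For these, $\Gamma=\mathbf Z/2$, both members have a label $(1,\tau)$, and $v\mapsto-v$ interchanges their characters $\chi_E$. See [GP, 9.3].

In a family with two members, the two $\rho_{x,\sigma}$ with $x\neq1$ have non-real characters. In type $E_7$ they are the two cuspidal unipotent representations, which are complex conjugate to each other ([L1], [G1, Table 1]). In type $E_8$ they lie in the two Harish-Chandra series above these [C, 13.9], and complex conjugation interchanges the two series.

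**1.5.** For each $w\in W$ choose a reduced expression $s_1\cdots s_k$, and put

$$h_w=(1+T_{s_1})\cdots(1+T_{s_k}).$$

This is $T_w$ plus a $\mathbf Z[u]$-combination of $T_{w'}$ with $l(w')<k$. Hence the $h_w$ form an $A$-basis of $\mathcal H$.

Let $Y_w$ be the variety of sequences $(B_0,\dots,B_k)$ of Borel subgroups such that $B_k=F(B_0)$ and each pair $(B_{i-1},B_i)$ has relative position $1$ or $s_i$. It is smooth and projective of pure dimension $k$ [DL, 9.11], and carries commuting actions of $G^F$ and $F$. For $\rho\in\mathcal U$ define a trace function on $\mathcal H$ by

$$t_\rho=\sum_{E\in\operatorname{Irr}W}\langle\rho,R_E\rangle\,\chi_E .$$

We quote the fixed point formula that comes from Shintani descent and is due to Asai, Digne–Michel and Lusztig, in the form [DMR, Prop. 3.3.7]. There are roots of unity $\lambda_\rho$ such that, for all $g\in G^F$ and $n\ge1$,

$$|Y_w^{gF^n}|=\sum_{\rho\in\mathcal U}\chi_\rho(g)\,\lambda_\rho^n\;t_\rho(h_w)\big|_{v=q^{n/2}}.\tag{a}$$

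## 2. A greatest common divisor

**2.1.** Fix a prime $\ell\ne p$ and an isomorphism $\bar{\mathbf Q}_\ell\cong\mathbf C$. For $\rho\in\mathcal U$, let $m_j(\rho,w)$ be the multiplicity of $\rho$ in $H^j(Y_w,\mathbf Q_\ell)\otimes\mathbf C$.

**Lemma 2.2.** *We have $t_\rho(h_w)=\sum_j(-1)^jm_j(\rho,w)\,v^j$. In particular $t_\rho(\mathcal H)\subset A$.*

Write $t_\rho(h_w)=\sum_j\beta_jv^j$ with $\beta_j\in\mathbf Q$, and let $M^j=\operatorname{Hom}_{G^F}(\rho,H^j(Y_w,\mathbf Q_\ell)\otimes\mathbf C)$. Apply the Lefschetz formula to the left side of 1.5(a) and compare coefficients of $\chi_\rho$. (Whether $g$ or $g^{-1}$ is used is immaterial, since $\rho$ and its dual have the same $t_\rho$.) We get

$$\sum_j(-1)^j\operatorname{tr}(F^n,M^j)=\sum_j\beta_j\,(\lambda_\rho q^{j/2})^n\qquad(n\ge1).$$

The eigenvalues of $F$ on $M^j$ have absolute value $q^{j/2}$ by [D1], and the functions $n\mapsto\alpha^n$ for distinct $\alpha\in\mathbf C^*$ are linearly independent. Therefore $\beta_j=(-1)^j\dim M^j$. The last assertion holds because the $h_w$ span $\mathcal H$. ∎

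**Proposition 2.3.** *For every $\rho\in\mathcal U$, the integers $m_j(\rho,w)$, where $j\ge0$ and $w\in W$, have greatest common divisor $1$.*

Let $d\ge1$ divide all of them. By 2.2 we have $t_\rho(\mathcal H)\subset dA$, so the element

$$z_\rho=\sum_{w\in W}t_\rho(T_w)\,u^{-l(w)}T_{w^{-1}}$$

lies in $d\mathcal H$. By 1.1(a) it acts on $E_v$ as the scalar $\langle\rho,R_E\rangle c_E$. Thus $d^{-1}\langle\rho,R_E\rangle c_E\in\mathbf Q(v)$ is an eigenvalue of an element of $\mathcal H$, hence is integral over $A$. Since $A$ is integrally closed, it lies in $A$. Taking the coefficient of $u^{-a_E}$ gives

$$f_E\langle\rho,R_E\rangle\in d\,\mathbf Z\qquad\text{for all }E\in\operatorname{Irr}W.\tag{a}$$

Write $\rho=\rho_{x,\sigma}$, with $\mathcal F,\Gamma$ as in 1.2, and let $I=\operatorname{ind}_{Z(x)}^\Gamma(\sigma)$. Formula 1.2(a) specializes to

$$f_E\langle\rho,R_E\rangle=\begin{cases}\Delta_\rho\, I(y)&\text{if }E=E_{y,1},\\ \Delta_\rho\, I(1)\,\overline{\tau(x)}/\tau(1)&\text{if }E=E_{1,\tau}.\end{cases}\tag{b}$$

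*Case 1: $\Gamma$ is abelian.* Take $E=E_{1,1}$. Since $I(1)=1$, (a) and (b) give $d=1$.

*Case 2: $\Gamma=S_3$.* Choose $E$ as follows.

| $(x,\sigma)$ | $x=1$, $\sigma(1)=1$ | $x=1$, $\sigma=r$ | $x=g_2$ | $x=g_3$ |
|---|---|---|---|---|
| $E$ | $E_{1,1}$ | $E_{g_3,1}$ | $E_{g_2,1}$ | $E_{1,r}$ |
| value of (b), up to sign | $\sigma(1)$ | $r(g_3)$ | $\sigma(g_2)$ | $r(g_3)$ |

Every entry of the last row is $\pm1$, so $d=1$.

*Case 3: $\Gamma=S_n$ with $n=4$ or $5$.* With $W_J$ as in 1.3, put

$$b=\sum_{w\in W_J}(-u)^{-l(w)}T_w,\qquad P=\sum_{w\in W_J}u^{-l(w)}.$$

We have $T_sb=-b$ for $s\in J$, so $b/P$ is an idempotent and $\chi_E(b)=\mu_EP$ for some $\mu_E\in\mathbf N$. Setting $v=1$ shows that $\mu_E$ is the multiplicity of $E$ in $\operatorname{ind}_{W_J}^W(\operatorname{sgn})$.

Let $\tau$ be any irreducible character of $\Gamma$, and let $\rho'=\rho_{1,\tau}$. By 2.2 applied to $\rho'$, we have $z_{\rho'}\in\mathcal H$. Hence $t_\rho(bz_{\rho'})\in dA$. By 1.3(a),

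$$t_\rho(bz_{\rho'})=P\sum_y\langle\rho,R_{E_{y,1}}\rangle\,\langle\rho',R_{E_{y,1}}\rangle\,c_{E_{y,1}},$$

where $y$ runs over the conjugacy classes of $\Gamma$. The lowest term of $P$ is a power $u^{-N}$ with coefficient $1$. Also $c_{E_{y,1}}$ begins with $|Z(y)|u^{-a}$, where $a$ does not depend on $y$. By (b), applied to $\rho$ and to $\rho'$, the coefficient of $u^{-N-a}$ in $t_\rho(bz_{\rho'})$ is

$$\pm\sum_y\frac{I(y)\,\tau(y)}{|Z(y)|}=\pm\langle I,\tau\rangle_\Gamma .$$

By Frobenius reciprocity, $d$ therefore divides the multiplicity of $\sigma$ in the restriction to $Z(x)$ of every representation of $S_n$. It remains to find a representation of $S_n$ for which this multiplicity is $1$.

If $x=1$, take $\sigma$ itself. If $x\ne1$, let $\Pi$ be the permutation representation on $n$ letters. The non-trivial constituents of $\Pi|_{Z(x)}$ are the following, each occurring once.

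- If $Z(x)$ is cyclic of order $3$, $4$ or $5$: all its non-trivial characters.
- If $Z(x)=\mathbf Z/3\times S_2$: the non-trivial characters of the two factors.
- If $Z(x)=S_2\times S_{n-2}$: the reflection representations of the two factors.
- If $Z(x)$ is dihedral of order $8$: the character of degree $2$, and a linear character other than $1$ and $\operatorname{sgn}$.

In each case these characters, their products with $\operatorname{sgn}$, and $1,\operatorname{sgn}$ exhaust the irreducible characters of $Z(x)$. So $\sigma$ occurs exactly once in one of $1$, $\operatorname{sgn}$, $\Pi$, $\Pi\otimes\operatorname{sgn}$, and $d=1$. ∎

## 3. Proof of the theorem

**Lemma 3.1.** *If $\rho\in\mathcal U$ has real character, then $m_j(\rho,w)=0$ for odd $j$.*

By 2.2 we must show that $t_\rho(h_w)$ is unchanged by $v\mapsto-v$. Let $\rho=\rho_{x,\sigma}$ be attached to $\mathcal F$. If $|\mathcal F|\ne2$, then $\chi_E(h_w)\in\mathbf Z[u]$ for every $E\in\mathcal F$, by 1.4. If $\mathcal F=\{E,E'\}$, then $x=1$ by 1.4. In that case $t_\rho=\pm(\chi_E+\chi_{E'})/2$ by 1.2(a), and $v\mapsto-v$ interchanges $\chi_E(h_w)$ and $\chi_{E'}(h_w)$. ∎

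**Lemma 3.2.** *If $\rho\in\mathcal U$ has real character, then $\rho$ can be realized over $\mathbf R$.*

By 2.3, some $m_j(\rho,w)$ is odd, and by 3.1 this $j$ is even. Let $k=\dim Y_w$. Since $\rho$ is self-dual, Poincaré duality gives $m_j(\rho,w)=m_{2k-j}(\rho,w)$, so we may assume $j\le k$.

Trivialize Tate twists, and let $\eta\in H^2(Y_w,\mathbf Q_\ell)$ be the sum of the $G^F$-translates of an ample class. It is ample and $G^F$-invariant. The bilinear form

$$(\xi,\xi')\mapsto\int_{Y_w}\eta^{k-j}\,\xi\,\xi'$$

on $H^j(Y_w,\mathbf Q_\ell)$ is $G^F$-invariant. It is symmetric because $j$ is even, and non-degenerate by the Hard Lefschetz theorem [D2, 4.1.1].

After extending scalars to $\mathbf C$, the form remains non-degenerate on the isotypic part $\rho\otimes M^j$, as $\rho$ is self-dual. There it is the tensor product of an invariant form on $\rho$ and a form on $M^j$. If the first factor were alternating, the second would be alternating and non-degenerate, which is impossible because $\dim M^j$ is odd. So $\rho$ carries a non-degenerate invariant symmetric form, and the Frobenius–Schur criterion applies. ∎

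**3.3.** Now let $\rho$ be as in Theorem 0.2. The simple factor of $\mathbf Q[G^F]$ corresponding to $\rho$ is a matrix algebra over a division algebra $D$ with centre $\mathbf Q$. We must show that $D=\mathbf Q$.

Let $\ell\ne p$ be a prime. The index of $D\otimes\mathbf Q_\ell$ divides the multiplicity of $\rho$ in every $\mathbf Q_\ell[G^F]$-module, in particular every $m_j(\rho,w)$. By 2.3 this index is $1$. By 3.2, $D\otimes\mathbf R$ is split as well.

The local invariants of $D$ add up to zero, so the one remaining invariant, at $p$, also vanishes. By the Albert–Brauer–Hasse–Noether theorem, $D=\mathbf Q$. This proves Theorem 0.2. ∎

## References

[A] D. Alvis, *Induce/restrict matrices for exceptional Weyl groups*, arXiv:math/0506377.

[BV] D. Barbasch and D. A. Vogan, *Unipotent representations of complex semisimple groups*, Ann. Math. 121 (1985), 41–110.

[C] R. W. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

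[D1] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974), 273–307.

[D2] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980), 137–252.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. Math. 103 (1976), 103–161.

[DMR] F. Digne, J. Michel and R. Rouquier, *Cohomologie des variétés de Deligne–Lusztig*, Adv. Math. 209 (2007), 749–822; arXiv:math/0410454.

[E] A. Eteve, *Generic unipotent representations of finite reductive groups*, arXiv:2611.16014.

[G1] M. Geck, *Character values, Schur indices and character sheaves*, Represent. Theory 7 (2003), 19–55.

[G2] M. Geck, *The Schur indices of the cuspidal unipotent characters of the finite Chevalley groups $E_7(q)$*, Osaka J. Math. 42 (2005), 201–215.

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford Univ. Press, 2000.

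[L1] G. Lusztig, *Coxeter orbits and eigenspaces of Frobenius*, Invent. Math. 38 (1976), 101–159.

[L2] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, Princeton Univ. Press, 1984.

[L3] G. Lusztig, *Rationality properties of unipotent representations*, J. Algebra 258 (2002), 1–22; numbering as in the 2001 preprint arXiv:math/0103232.

[Oh] Z. Ohmori, *The Schur indices of the cuspidal unipotent characters of the finite unitary groups*, Proc. Japan Acad. Ser. A 72 (1996), 111–113.

[R] R. Rouquier, *Familles et blocs d'algèbres de Hecke*, C. R. Acad. Sci. Paris Sér. I 329 (1999), 1037–1042.
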